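# The dimension of attractors of wave equations with degenerate damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear wave equations whose damping has zero derivative at zero velocity, such as $|u_t|^pu_t$ and $\|u_t\|^pu_t$. We assume that the equilibria are nondegenerate, which holds for an open dense set of forcing terms. The Hausdorff dimension of the global attractor then equals the largest Morse index, however degenerate the damping is. The box-counting dimension is finite for $p\le1$, a range that includes quadratic drag. For systems this threshold is sharp: for every $p>1$ we construct a system on an interval whose attractor has Hausdorff dimension at most 3 and infinite box-counting dimension. For linear damping $\gamma u_t$, our bound on the box-counting dimension is independent of $\gamma$. This answers a question of Ilyin, Kostianko and Zelik.

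## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded domain, and let $\lambda_1$ be its first Dirichlet eigenvalue. Our model is

$$u_{tt}-\Delta u+D(u_t)+f(u)=h,\qquad u|_{\partial\Omega}=0,\tag{1.1}$$

where $h\in L^2(\Omega)$, $f\in C^2(\mathbb R)$, $|f''(s)|\le C(1+|s|)$ and $\liminf_{|s|\to\infty}f(s)/s>-\lambda_1$.

Is the global attractor finite-dimensional when $D'(0)=0$? In that case the linearization at every equilibrium is an undamped wave equation with infinitely many neutral modes. The usual methods (volume contraction, squeezing, quasi-stability) need uniform contraction up to a compact perturbation, so they do not apply.

We write $\dim_H$ for Hausdorff dimension and $\dim_B$ for upper box-counting (fractal) dimension.

### Previous results

**Linear damping $\gamma u_t$.** Finite dimensionality is due to Ghidaglia and Temam [4]. If the equilibria are nondegenerate, $\dim_H$ is the largest Morse index (Babin and Vishik [1]). Ilyin, Kostianko and Zelik [6] proved $\dim_B\le C/\gamma$. They left open whether $\dim_B$ stays bounded as $\gamma\to0$ when the equilibria are nondegenerate [6, §§1, 6].

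**Nonlinear damping $g(u_t)$ with $g'(0)>0$.** Finite dimensionality was proved in various settings by Lasiecka and Ruzmaikina [9], Pražák [12], and Chueshov and Lasiecka [3]. Lasiecka and Narciso [8] recently treated the energy-critical case.

**Degenerate damping.** Compact attractors are known to exist [3, 16]. Tang, Yan, Xu and Zhong [14] proved $\dim_B<\infty$ for the damping $(\|\nabla u\|^p+\|u_t\|^p)u_t$, $1<p<2$. This damping degenerates at only one point of phase space. They require that point to be a stable equilibrium, and they assume $f'(s)-f'(0)=o(|s|^p)$. Zhou, Li, Zhu and Mei [17, Remark 6.4] record finite dimensionality for degenerate nonlocal damping as open. For energy-dependent damping, Lasiecka, Li and Narciso [7] obtain an entropy bound in the degenerate case and finite dimension in the nondegenerate case.

I know of no earlier finite bound on either dimension of a nontrivial attractor of (1.1) with damping $|u_t|^pu_t$ or $\|u_t\|^pu_t$, for any $p>0$.

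### Setting

Let $H=L^2(\Omega)$, scalar or vector valued, with norm $\|\cdot\|$. Let $A$ be a positive definite self-adjoint operator such that $V=\operatorname{dom}A^{1/2}$ is a closed subspace of $H^1(\Omega)$ with equivalent norm $\|u\|_V=\|A^{1/2}u\|$. On $X=V\times H$ consider

$$u''+Au+D(u')+F(u)=0,\qquad U=(u,u').\tag{1.2}$$

We identify an equilibrium $e$ with $(e,0)$, and we assume the following.

**(F)** $F\in C^1(V;H)$, $F'$ is Lipschitz on bounded sets, and $F$ is the gradient of a functional $\Phi$. The energy $E(U)=\frac12\|U\|_X^2+\Phi(u)$ has bounded sublevel sets.

**(N)** There are finitely many equilibria $e$, and each operator $A+F'(e)$ has trivial kernel.

The Morse index $m(e)$ is the number of negative eigenvalues of $A+F'(e)$, counted with multiplicity. Let $c_1>\dots>c_\ell$ be the energies of the equilibria. Put
$$m_j=\max\{m(e):E(e)=c_j\},\qquad m_*=\max_j m_j.$$

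The damping is one of the following, where $\gamma>0$ and $p,q\ge0$.

* **(a)** $D(v)=\gamma\|v\|^pv$.
* **(b)** $D(v)=\gamma|v|^pv$, with $p\le4$ if $d=3$.
* **(c)** $D(v)=g(v)$ in the scalar case. Here $g\in C^1$ is nondecreasing, $sg(s)>0$ for $s\ne0$, and $g'(s)\asymp|s|^q$ for large $|s|$, with $q\le4$ if $d=3$.

Dampings (a) and (b) have *order* $p$. A damping (c) has order $p$ if $|g(s)|\ge c|s|^{p+1}$ for $|s|\le1$. It need not have any finite order.

### New results

**Theorem A.** *Under these assumptions (1.2) has a global attractor $\mathcal A\subset X$, and the following hold.*

1. *$\mathcal A$ is a countable union of Lipschitz images of subsets of $\mathbb R^{m_*}$, and $\dim_H\mathcal A=m_*$.*
2. *If $D$ has order $p\in[0,1)$, then $\dim_B\mathcal A\le m_1+\dots+m_\ell+p(\ell-1)$.*
3. *If $D$ has order $1$, then $\dim_B\mathcal A<\infty$.*

**Corollary.** *For $h$ in an open dense subset of $L^2(\Omega)$, independent of $D$, Theorem A applies to (1.1). In particular, for $D(v)=\gamma v$,*
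$$m_*\le\dim_B\mathcal A\le m_1+\dots+m_\ell\qquad\text{for all }\gamma>0.$$

*Proof.* Condition (F) follows from $H^1\subset L^6$ and the assumptions on $f$. The map $u\mapsto-\Delta u+f(u)$ from $H^2\cap H^1_0$ to $L^2$ is $C^1$ and Fredholm of index zero. It is proper, because preimages of bounded sets are bounded in $H^1$, hence in $H^2$, and $H^2$ embeds compactly in $C(\bar\Omega)$. By properness and the Sard–Smale theorem, its regular values form an open dense set, and (N) holds for them. ∎

**Theorem B.** *Let $p>1$. There are an integer $M$ and a function $G\in C^3([0,\pi]\times\mathbb R^4)$, with bounded second and third derivatives, having the following property. Consider the system*
$$u_{tt}-M^2u_{xx}+D(u_t)+\nabla_uG(x,u)=0,\qquad u=(q,z)\in\mathbb R^3\times\mathbb R,\tag{1.3}$$
*with $q_x=0$ and $z=0$ at $x=0,\pi$. Let $D(v)=|v|^pv$ or $D(v)=\|v\|^pv$, where the norm is that of $L^2(dx/\pi)$. Then (F) and (N) hold, and*
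$$\dim_H\mathcal A\le3,\qquad\dim_B\mathcal A=\infty.$$

Thus $p=1$ is the exact threshold in the class covered by Theorem A. We make no claim when (N) fails. We also do not decide whether $\dim_B\mathcal A$ can be infinite for the scalar equation (1.1) with $p>1$.

### Method

The starting point is an idea of Carvalho, Langa and Moura [2, Main Theorem 1], developed for nonautonomous attractors. Suppose that finite-dimensional sections approach a finite-dimensional limit set at rate $t^{-r}$. To cover their union at scale $\varepsilon$, cover the sections with $t\le\varepsilon^{-1/r}$ separately and cover the whole tail at once. Slow convergence then costs only $1/r$ in dimension.

Our sections consist of the points that have spent time $n$ near an equilibrium, and $r=1/p$. The smoothing hypothesis of [2] fails here. We replace it by a cone inequality, of the kind used for inertial manifolds [15], which needs no contraction of the neutral modes. We also use the finiteness of the dissipation integral as in [3], and Nakao's method of difference inequalities [11].

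## 2. Preliminaries

Put $\rho(v)=\langle D(v),v\rangle$, where the bracket denotes integration over $\Omega$. We use the standard well-posedness theory for monotone damping [3, 10]. Equation (1.2) generates a continuous semigroup $S(t)$ on $X$. Solutions, and differences $Z=(z,z')=U-\tilde U$ of solutions, satisfy

$$\frac{d}{dt}E(U)=-\rho(u'),\tag{2.1}$$

$$\frac12\frac d{dt}\|Z\|_X^2+\langle D(u')-D(\tilde u'),z'\rangle+(F(u)-F(\tilde u),z')=0\tag{2.2}$$

in the integrated sense. Hence orbits of bounded sets are bounded, and for data in a bounded set

$$\|Z(t)\|_X\le e^{C(t-s)}\|Z(s)\|_X,\qquad t\ge s.\tag{2.3}$$

**Lemma 1.** *Whenever $\rho(v)$ and $\rho(w)$ are finite:*

* **(D1)** $\|D(v)-D(w)\|_{V'}^2\le C(1+\rho(v)+\rho(w))\,\langle D(v)-D(w),v-w\rangle$.
* **(D2)** $\|v\|^2\le\varepsilon+C_\varepsilon\rho(v)$ *for every $\varepsilon>0$.*
* **(D3)** *If $D$ has order $p$, then* $\|v\|^2\le C(\rho(v)^{2/(p+2)}+\rho(v))$.

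*In particular, $\|D(v)\|_{V'}\le C(\rho(v)^{1/2}+\rho(v))$.*

*Proof.* Write $D(v)-D(w)=a(v-w)$, where $a=\int_0^1D'(w+t(v-w))\,dt$ is symmetric and nonnegative. By Cauchy–Schwarz, (D1) follows from
$$\langle a\phi,\phi\rangle\le C(1+\rho(v)+\rho(w))\|\phi\|_V^2.$$
In case (a) this holds because $\|a\|\le C(\|v\|+\|w\|)^p$. In the other cases, with $q=p$ for (b), we have $|a|\le C(1+|v|+|w|)^q$. Then use Hölder's inequality, the embedding $V\subset L^{q+2}$, and $\|v\|_{L^{q+2}}^{q+2}\le C(1+\rho(v))$.

Properties (D2) and (D3) are immediate in case (a). For local damping, (D2) holds pointwise, and (D3) follows by integrating separately over $\{|v|\le1\}$ and $\{|v|>1\}$. ∎

Let $B_\delta(e)$ denote the open ball in $X$. We always take $\delta\le1$ so small that the closed balls around different equilibria are disjoint.

**Lemma 2.** *For every bounded set $\mathcal B\subset X$ and every $\delta>0$ there is $\sigma>0$ with the following property. If $U(0)\in\mathcal B$, $T\ge1$ and $E(U(0))-E(U(T))\le2\sigma$, then $U([0,T])\subset B_\delta(e)$ for one equilibrium $e$.*

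*Proof.* Enlarge $\mathcal B$ to a sublevel set of $E$. By continuity of orbits it suffices to treat $T=1$. Let $U_n$ be solutions in $\mathcal B$ with $\int_0^1\rho(u_n')\to0$. We show that a subsequence converges uniformly to an equilibrium.

By Lemma 1, $u_n'\to0$ in $L^2(0,1;H)$ and $D(u_n')\to0$ in $L^1(0,1;V')$. Along a subsequence $u_n(0)\rightharpoonup e$ in $V$, so $w_n=u_n-e\to0$ in $C([0,1];H)$. The symmetry of $F'$ gives $\|F(u_n)-F(e)\|_{V'}\le C\|w_n\|$. Passing to the limit in (1.2), we find that $e$ is an equilibrium.

Test the equation for $w_n$ with $\sin^2(\pi t)w_n$. This gives $\int_0^1\sin^2(\pi t)\|U_n-e\|_X^2\,dt\to0$. Since the oscillation of $E(U_n)$ tends to zero, $E(U_n(t))\to E(e)$ uniformly. Finally, since $Ae=-F(e)\in H$,
$$E(U_n)-E(e)=\tfrac12\|U_n-e\|_X^2+O(\|w_n\|).$$
Hence $U_n\to e$ uniformly. ∎

In particular, every bounded complete solution converges to an equilibrium as $t\to-\infty$, and to an equilibrium as $t\to+\infty$.

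## 3. Estimates near an equilibrium

Fix $e$ and put $L=A+F'(e)$. Let $\Pi$ be the spectral projection onto the negative space of $L$, which has dimension $m(e)$. The constants in this section do not depend on $T$, on the solutions, or on $\delta$ once $\delta$ is small.

**Lemma 3 (cone inequality).** *Let $\delta$ be small, and let $U,\tilde U$ be solutions that stay in $B_\delta(e)$ on $[0,T]$. Put*
$$Z=(z,z')=U-\tilde U,\qquad y=\Pi z,\qquad\kappa=\|U-e\|_X+\|\tilde U-e\|_X.$$
*There is an absolutely continuous function $\Psi$ on $[0,T]$ such that*

$$c\|Z\|_X^2-C\|y\|^2\le\Psi\le C\|Z\|_X^2,\tag{3.1}$$

$$\Psi'+c\|y\|^2\le K\kappa\Psi.\tag{3.2}$$

*If $z'(0)=0$ and $z(0)\in\Pi H$, then $\Psi(0)\le-c\|z(0)\|^2$. Moreover, in all cases,*

$$\|Z(T)\|_X\le C\exp\Big(K\int_0^T\kappa\,dt\Big)\|Z(0)\|_X+C\|\Pi z(T)\|.\tag{3.3}$$

*Proof.* We have $z''+Lz+b=r$, where $b=D(u')-D(\tilde u')$ and $\|r\|\le C\kappa\|z\|_V$. Put $E_2=\frac12\|z'\|^2+\frac12\langle Lz,z\rangle$. Then
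$$E_2'=-\langle b,z'\rangle+(r,z'),\qquad (y,y')'=\|y'\|^2-(Ly,y)-\langle b,y\rangle+(r,y).$$
Choose $\lambda>0$ with $(Ly,y)\le-\lambda\|y\|^2$ on $\Pi H$. Let $\varrho=\rho(u')+\rho(\tilde u')$. By (D1) and the equivalence of norms on $\Pi H$, for every $\theta>0$,
$$\theta|\langle b,y\rangle|\le\langle b,z'\rangle+C_0\theta^2(1+\varrho)\|y\|^2.$$
Fix $\theta=\lambda/(2C_0)$ and define
$$\beta(t)=C_0\theta^2\int_0^t\varrho\,ds,\qquad\Psi=E_2-\theta(y,y')-\beta\|y\|^2.$$
By (2.1), $0\le\beta\le C\delta^2$.

Since $\ker L=0$, the form of $L$ is coercive on $(I-\Pi)V$. Together with Young's inequality this gives (3.1). The statement about $\Psi(0)$ is immediate. For small $\delta$,
$$\Psi'\le-\theta\|y'\|^2-\frac{\theta\lambda}2\|y\|^2+2\beta\|y\|\|y'\|+C\kappa\|Z\|_X^2\le-\frac{\theta\lambda}4\|y\|^2+C\kappa\|Z\|_X^2.$$
By (3.1), the last term is at most $K\kappa\Psi+C\kappa\|y\|^2$ for a fixed $K>0$. Since $\kappa\le2\delta$, this proves (3.2).

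Gronwall's inequality gives $\Psi(T)\le e^{K\int\kappa}\Psi(0)$. Now (3.3) follows from (3.1). ∎

**Lemma 4.** *Let $\delta$ be small, and let $U$ stay in $B_\delta(e)$ on $[0,T]$. Put $w=u-e$, $\nu=\|U-e\|_X$, $\mathcal E=E(U)-E(e)$ and $\mathcal E_+=\max(\mathcal E,0)$. For $0\le t\le T$:*

1. $\nu(t)^2\le C\big(e^{-ct}+e^{-c(T-t)}+\mathcal E_+(0)\big)$.
2. *If $U(0)=(e+\xi,0)$ with $\xi\in\Pi H$, then $\nu(t)\le C_1\|\Pi w(T)\|$.*
3. *If (D3) holds with $p>0$, then $\nu(t)\le C\big((1+t)^{-1/p}+e^{-c(T-t)}\big)$.*

*Proof.* Apply Lemma 3 with $\tilde U\equiv e$. Taylor's formula gives $\mathcal E=E_2+O(\nu^3)$, and therefore $c\nu^2\le\mathcal E+C\|\Pi w\|^2$. Also $|\Psi|\le C\nu^2$, and $\mathcal E$ is nonincreasing. For small $\delta$, (3.2) thus yields

$$\Psi'\le-c\nu^2+C\mathcal E_+(0).\tag{3.4}$$

By (2.3),

$$\nu(t)\le C\nu(0)\quad(t\le1),\qquad\nu(t)^2\le C\int_{t-1}^t\nu^2\,ds\quad(t\ge1).\tag{3.5}$$

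*Part 1.* From (3.4), $\Psi'\le\pm c'\Psi+C\mathcal E_+(0)$ holds with both signs. Integrate the inequality with the minus sign over $[0,t]$, and the other one over $[t,T]$. This gives
$$|\Psi(t)|\le C\big(e^{-c't}+e^{-c'(T-t)}+\mathcal E_+(0)\big).$$
For $t\ge1$, integrate (3.4) over $[t-1,t]$ and use (3.5). For $t\le1$ the claim is trivial.

*Part 2.* Here $\mathcal E(0)\le0$ and $\Psi(0)\le-c\|\xi\|^2$. By (3.4) and (3.1),
$$c\|\xi\|^2+c\int_0^T\nu^2\,dt\le-\Psi(T)\le C\|\Pi w(T)\|^2.$$
Now use (3.5).

*Part 3.* Let $J=I-2\Pi$, so that $\langle Lw,Jw\rangle\ge c\|w\|_V^2$. On $[n,n+1]\subset[0,T]$, test the equation with $\chi^2Jw$, where $\chi=\sin\pi(t-n)$. With $\rho=\rho(u')$ we obtain
$$\int\chi^2\|w\|_V^2\le C\int\Big(\|u'\|^2+\chi\|u'\|\|w\|+\chi^2(\rho^{1/2}+\rho)\|w\|_V+\delta\chi^2\|w\|_V^2\Big).$$
Put $\Delta_n=\mathcal E(n)-\mathcal E(n+1)=\int_n^{n+1}\rho\le C$. Young's inequality, (D3) and Jensen's inequality give
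$$\int\chi^2\nu^2\le C\int(\|u'\|^2+\rho)\le C\Delta_n^{2/(p+2)}.$$
Since $\mathcal E\le C\nu^2$, it follows that
$$\mathcal E(n)\le\Delta_n+2\int\chi^2\mathcal E\le C\Delta_n^{2/(p+2)}.$$
As long as $\mathcal E(n+1)>0$, convexity yields
$$\mathcal E(n+1)^{-p/2}-\mathcal E(n)^{-p/2}\ge\tfrac p2\,\mathcal E(n)^{-1-p/2}\Delta_n\ge c.$$
Hence $\mathcal E_+(t)\le C(1+t)^{-2/p}$. Apply part 1 on the interval $[t/2,T]$. ∎

In Sections 4 and 5, $\delta$ is fixed so that Lemmas 3 and 4 hold at every equilibrium.

## 4. The attractor and its Hausdorff dimension

### Existence

Existence is known for (1.1). We include a short proof that covers our whole setting.

The energy is a strict Lyapunov function, orbits of bounded sets are bounded, and the set of equilibria is finite. If such a semigroup is asymptotically compact, it has a compact global attractor, equal to the union of the bounded complete orbits [3, 5]. So we only need to check asymptotic compactness.

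Let $U_n(t)=S(t+t_n)\xi_n$, where $(\xi_n)$ is bounded and $t_n\to\infty$. Along a subsequence, $E(U_n(-k))\to a_k$ for every $k\in\mathbb N$. The numbers $a_k$ increase to a finite limit $a_\infty$.

By Lemma 2, after passing to a further subsequence, there are $k_0$ and $e$ such that $U_n([-k,-k_0])\subset B_\delta(e)$ for each $k>k_0$ and all large $n$. Since $a_{k+1}-a_k\to0$, Lemma 2 with smaller radii gives
$$\gamma_k:=\limsup_n\|U_n(-k)-e\|_X\to0.$$
Thus $a_k\le a_\infty=E(e)$. By Lemma 4(1),
$$\limsup_n\int_{-k}^{-k_0}\|U_n-e\|_X\,dt\le C$$
uniformly in $k$. We may assume that $\Pi u_n(-k_0)$ converges. Then (3.3) gives
$$\limsup_{n,n'\to\infty}\|U_n(-k_0)-U_{n'}(-k_0)\|_X\le C\gamma_k\qquad\text{for every }k>k_0.$$
So $U_n(-k_0)$ converges, and hence so does $U_n(0)$.

### Proof of Theorem A(1)

Let $\mathcal W(e)$ be the set of values $U(0)$ of solutions $U:(-\infty,0]\to B_\delta(e)$ with $U(-\infty)=e$. Such solutions have $\mathcal E\le0$. Lemma 4(1) on $[-T,0]$, with $T\to\infty$, gives $\|U(t)-e\|_X\le Ce^{ct}$. Letting $T\to\infty$ in (3.3), we obtain for any two of them
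$$\|U(0)-\tilde U(0)\|_X\le C\|\Pi(u(0)-\tilde u(0))\|.$$
So $\mathcal W(e)$ is a Lipschitz graph over a bounded subset of $\Pi H$, and

$$\dim_B\mathcal W(e)\le m(e).\tag{4.1}$$

We have $\mathcal A=\bigcup_{e,n}S(n)\mathcal W(e)$, and each $S(n)$ is Lipschitz on bounded sets. This proves the first assertion and the bound $\dim_H\mathcal A\le m_*$.

For the lower bound, fix $e$. Let $O_T$ be the open set of $\xi\in\Pi H$ for which the solution starting at $(e+\xi,0)$ stays in $B_\delta(e)$ on $[0,T]$. Define $\phi_T(\xi)=\Pi(u(T)-e)$.

For two different points of $O_T$, Lemma 3 gives $\Psi(0)<0$, hence $\Psi(T)<0$, hence $y(T)\ne0$. Thus $\phi_T$ is continuous and injective. By invariance of domain its image is open, and it contains $0$.

The image is also relatively closed in the ball $\{\zeta\in\Pi H:\|\zeta\|<\delta/(2C_1)\}$. Indeed, by Lemma 4(2) the corresponding orbits stay within $\delta/2$ of $e$, so their initial data lie in a compact subset of $O_T$. Therefore the image contains this ball for every $T$.

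The compact set $\mathcal A$ attracts $B_\delta(e)$. Letting $T\to\infty$, we see that the image of $\mathcal A$ under the Lipschitz map $U\mapsto\Pi(u-e)$ contains the same ball. Hence $\dim_H\mathcal A\ge m(e)$. ∎

## 5. The box-counting dimension

The next proposition is our version of the splitting used in [2].

**Proposition 5.** *Assume (D3) with $0<p\le1$. Let $Y\subset X$ be a nonempty set with $\dim_BY<\infty$, and put*
$$\Gamma_n=\{S(n)\xi:\ \xi\in Y,\ S([0,n])\xi\subset B_\delta(e)\}.$$
*There is a constant $a\ge0$, equal to $0$ if $p<1$, such that*
$$\dim_B\bigcup_{n\ge1}\Gamma_n\le(1+a)\dim_BY+m(e)+p.$$

*Proof.* Let $\varepsilon$ be small and $N=\lceil\varepsilon^{-p}\rceil$. Partition the projection of $B_\delta(e)$ to $\Pi H$ into at most $C\varepsilon^{-m(e)}$ cells of diameter at most $\varepsilon$.

*The window $n\le2N$.* By Lemma 4(3), $\int_0^n\nu\le C$ if $p<1$, and $\int_0^n\nu\le C\log(2+n)$ if $p=1$. So the exponential factor in (3.3) is at most $C\varepsilon^{-a}$, with $a$ as in the statement.

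Fix $s>\dim_BY$ and partition $Y$ into at most $C\varepsilon^{-(1+a)s}$ pieces of diameter at most $\varepsilon^{1+a}$. By (3.3), two points of $\Gamma_n$ are $C\varepsilon$-close if they come from the same piece and project into the same cell. The window is therefore covered by $C\varepsilon^{-p-m(e)-(1+a)s}$ sets of diameter $C\varepsilon$.

*The tail $n>2N$.* On the last $N$ units of time, Lemma 4(3) gives $\nu(t)\le C(N^{-1/p}+e^{-c(n-t)})$. Hence
$$\nu(n-N)\le C\varepsilon,\qquad\int_{n-N}^n\nu\,dt\le C(N^{1-1/p}+1)\le C.$$
Take two points of the tail, possibly with different values of $n$. Apply (3.3) to the last $N$ units of time of their orbits. If the points project into the same cell, they are $C\varepsilon$-close. So $C\varepsilon^{-m(e)}$ sets of diameter $C\varepsilon$ cover the whole tail. ∎

### Proof of Theorem A(2) and A(3)

Property (D3) for $p=0$ implies (D3) for every $p>0$. It therefore suffices to treat $0<p\le1$ and then let $p\to0$.

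Let $d_0$ be the least gap between the levels $c_j$, with $d_0=1$ if $\ell=1$. Decrease $\delta$ so that $|E-E(e)|<d_0/4$ on each $B_\delta(e)$. Take $\sigma<d_0/4$ from Lemma 2 with $\mathcal B=\mathcal A$. Put
$$\mathcal A(c)=\{\xi\in\mathcal A:E(\xi)\ge c\}.$$
Complete orbits in $\mathcal A$ connect equilibria, so $\mathcal A(c_1+\sigma)=\emptyset$ and $\mathcal A(c_\ell-\sigma)=\mathcal A$. We descend through the energy levels.

*Between two levels.* Apply Lemma 2 with a radius so small that $|E-E(e)|<\sigma$ on the corresponding balls. It shows that an orbit in $\mathcal A$ loses a fixed positive amount of energy per unit time while its energy lies in $[c_{j+1}+\sigma,c_j-\sigma]$. Hence $\mathcal A(c_{j+1}+\sigma)\subset S(n_0)\mathcal A(c_j-\sigma)$ for some $n_0$, and

$$\dim_B\mathcal A(c_{j+1}+\sigma)\le\dim_B\mathcal A(c_j-\sigma).\tag{5.1}$$

*Across a level.* Put $Y=S(1)\mathcal A(c_j+\sigma)$. Let $\xi\in\mathcal A(c_j-\sigma)\setminus Y$, and let $U$ be a complete orbit in $\mathcal A$ with $U(0)=\xi$. Let $n$ be the supremum of the integers $k$ with $E(U(-k))<c_j+\sigma$. Since $\xi\notin Y$, we have $1\le n\le\infty$.

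By Lemma 2, between times $-n$ and $0$ the orbit stays in one ball $B_\delta(e)$, and necessarily $E(e)=c_j$. If $n=\infty$, then $\xi\in\mathcal W(e)$. Otherwise $U(-n)\in Y$, so $\xi$ belongs to the set $\Gamma_n$ associated with $e$ and $Y$.

Put $d_j=\dim_B\mathcal A(c_j-\sigma)$. For $j=1$ the set $Y$ is empty. Combining (4.1), (5.1) and Proposition 5, we obtain
$$d_1\le m_1,\qquad d_j\le(1+a)d_{j-1}+m_j+p\quad(2\le j\le\ell).$$
Both assertions follow. ∎

## 6. Infinite dimension for p > 1

We now prove Theorem B. Notation in this section is independent of that in Sections 3–5.

The construction uses a solution that spirals slowly into a stable equilibrium and serves as a clock. When $p>1$, a $C^3$-small change of the potential can act much faster than the damping. We use such a change to drive one transverse mode through a Hénon-type horseshoe, and to record its itinerary in $n$ Fourier modes of $z$. We do this for every $n$, at smaller and smaller amplitudes.

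### 6.1. The unperturbed potential

For small $r\ge0$, the implicit function theorem solves $a=r^p(1+a^2/4)^{p/2}$. The solution $a=a(r)$ is a smooth function of $r^p$, and $a\sim r^p$. Let $r(t)$ solve
$$r'=-\tfrac12a(r)r,\qquad r(\pi/2)=r_0,$$
where $r_0>0$ is small. Then $r(t)$ decreases to zero.

The plane curve $q=r(t)e^{it}$ satisfies $|q'|^p=a$ and $q''+aq'=(r''-r+ar')e^{it}$. Define a radial potential by $v_0(0)=0$ and $v_0'(r)=r-r''-ar'$, expressing the right side as a function of $r$. Then $v_0'(r)/r-1$ is $r^{2p}$ times a smooth function of $r^p$. Hence $v_0(|q|)$ is $C^3$ near $0\in\mathbb R^3$, with Hessian $I+O(|q|^{2p})$.

For $t\ge\pi/2$, the curves
$$q_s(t)=r(t)(\cos t,\ \sin t\cos s,\ \sin t\sin s),\qquad s\in\mathbb R,$$
solve

$$q''+|q'|^pq'+\nabla G_0(q)=0\tag{6.1}$$

whenever $G_0(q)=v_0(|q|)$ for $|q|\le r_0$.

**Lemma 6.** *There is such a function $G_0\in C^3(\mathbb R^3)$ that equals $|q|^2/2$ for large $|q|$ and has only nondegenerate critical points, and for which each $q_s$ extends to a bounded complete solution of (6.1). The extension stays in the same plane through the first axis, and $|q_s(t)|>r_0$ for $t<\pi/2$.*

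*Proof.* Work in the half-plane with coordinates $(q_1,b)$, where $b$ is the distance to the first axis. At time $\pi/2$ the spiral is at $(0,r_0)$. Continue it backwards by a smooth embedded arc in $\{b>0,\ |q|>r_0\}$ that tends to $o=(1,0)$ and is perpendicular to the axis and straight near $o$.

Near $o$, parametrize the arc by the positive unstable solution of $b''+|b'|^pb'=b$. Near $(0,r_0)$, keep the parametrization of the spiral. In between, choose a positive speed. Arrange that the speed has positive derivative except on a short final piece where the arc lies on the spiral.

The vector $\mathbf f=-(q''+|q'|^pq')$ never vanishes on the arc. Its tangential component is nonzero where the speed increases, and its normal component is nonzero on the spiral.

Define $G_0$ along the arc by integrating $\mathbf f\cdot q'$ from the value $v_0(r_0)$. Extend it affinely in the normal direction so that $\nabla G_0=\mathbf f$ on the arc. These values and gradients agree with those of $v_0(|q|)$ near the ball $\{|q|\le r_0\}$. Near $o$ they agree with those of $\mathrm{const}+\frac12((q_1-1)^2-b^2)$.

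Rotate about the axis, and glue these three functions and $|q|^2/2$ by an axisymmetric partition of unity. Use $|q|^2/2$ only away from the ball and the rotated arc. The gluing preserves values and gradients on the arc, so every rotated arc solves (6.1).

On the union of the closed ball and the closed rotated arc, the only critical points are $0$ and $o$, and both are nondegenerate. The other critical points form a compact set disjoint from this union. By Sard's theorem, a small perturbation supported away from the union makes all critical points nondegenerate. ∎

Fix an integer $M\ge2$ with $M^2>\sup|\nabla^2G_0|$, and consider (1.3) with $G=G_0(q)$. For either damping, $(q_s(t),0)$ is a solution.

An equilibrium has $z=0$. Multiplying its equation by $-q_{xx}$ gives
$$M^2\|q_{xx}\|^2\le\sup|\nabla^2G_0|\,\|q_x\|^2.$$
Since $\|q_x\|\le\|q_{xx}\|$, the function $q$ is a constant critical point of $G_0$. The linearization is positive on nonconstant modes. So (N) holds, and all Morse indices are at most 3.

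There is $\epsilon_0>0$ such that these last two facts persist for $G=G_0+W$ whenever $\|W\|_{C^3([0,\pi]\times\mathbb R^4)}\le\epsilon_0$. Indeed, the perturbed equilibria are uniformly bounded in $H^2$. By compactness they lie near the unperturbed ones, where the implicit function theorem applies. Condition (F) also holds, with $A=1-M^2\partial_x^2$. Theorem A then gives $\dim_H\mathcal A\le3$.

### 6.2. An averaging lemma

For a function $y(x,t)$ with spatial mean $\bar y$, define $Q(t),P(t)$ by
$$\bar y=Q\cos t+P\sin t,\qquad\bar y'=-Q\sin t+P\cos t.$$
With $v=y-\bar y$, put $\beta^2=\|v_t\|^2+M^2\|v_x\|^2+\|v\|^2$. Angle brackets now denote the average over $\varphi\in[0,2\pi]$.

We use the classical averaging theorem [13] in the following form. Let $\mathbf F(\tau,\varphi,Y)$ be $2\pi$-periodic in $\varphi$, and bounded together with its first derivatives. For times up to $1/\varepsilon$, a solution of $Y'=\varepsilon\mathbf F(\varepsilon t,t,Y)$ stays within $O(\varepsilon)$ of the solution of the averaged equation with the same initial value. By Gronwall's inequality, an extra term $O(\varepsilon\kappa)$ in the equation adds an error $O(\kappa)$.

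**Lemma 7.** *Let $g(\tau,\varphi,y)$ be smooth and $2\pi$-periodic in $\varphi$, with all derivatives bounded. Let $0<\varepsilon\le\mu\le1$. On an interval $[t_0,t_1]$ of length at most $1/\varepsilon$, suppose that $\beta\le\mu^{1/2}$ and*
$$y_{tt}-M^2y_{xx}+y=-\varepsilon g_y(\varepsilon t,t,y)+O_{L^2}(\varepsilon\mu),$$
*with Neumann boundary conditions. Then:*

1. *$(Q,P)(t)=(\bar Q,\bar P)(\varepsilon t)+O(\mu^{1/2})$. Here $(\bar Q,\bar P)$ has the same initial value and solves $\bar Q_\tau=\mathcal H_P$, $\bar P_\tau=-\mathcal H_Q$, where $\mathcal H=\langle g(\tau,\varphi,Q\cos\varphi+P\sin\varphi)\rangle$.*
2. *$\beta(t)\le(1+C\varepsilon)\beta(t_0)+C\mu$.*

*Proof.* The mean satisfies $\bar y''+\bar y=-\varepsilon g_y(\varepsilon t,t,\bar y)+O(\varepsilon\mu^{1/2})$, and $(Q',P')=(\bar y''+\bar y)(-\sin t,\cos t)$. Averaging proves part 1.

By part 1, Taylor's formula and the bound $\|v\|_\infty\le C\beta$,
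$$v_{tt}-M^2v_{xx}+v+\varepsilon b(\varepsilon t,t)v=O_{L^2}(\varepsilon\mu),$$
where $b(\tau,\varphi)=g_{yy}(\tau,\varphi,\bar Q(\tau)\cos\varphi+\bar P(\tau)\sin\varphi)$. Both $b$ and $b_\tau$ are bounded. By Duhamel's formula, it suffices to show that the homogeneous equation increases $\beta$ by at most a factor $1+C\varepsilon$ between any two times $t'\le t$ of the interval.

Let $v_k$ be the coefficient of $\cos kx$, $k\ge1$, in a solution of the homogeneous equation. Put $\omega=(M^2k^2+1)^{1/2}$ and $\zeta=e^{-i\omega t}(v_k'+i\omega v_k)$. Then

$$|\zeta'|\le C\varepsilon|\zeta|,\qquad(|\zeta|^2)'=-\frac{\varepsilon}{\omega}\,b(\varepsilon t,t)\operatorname{Im}(\zeta^2e^{2i\omega t}).\tag{6.2}$$

In particular, $|\zeta|$ changes by at most a bounded factor.

Put $B(t)=\int_{t'}^tb(\varepsilon s,s)e^{2i\omega s}\,ds$. Shifting $s$ by $2\pi$ shows that $(1-e^{4\pi i\omega})B(t)=O(1)$. Also,
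$$2\omega-2Mk=\frac2{\omega+Mk}\in\Big[\frac1\omega,\frac12\Big],$$
so $|1-e^{4\pi i\omega}|\ge4/\omega$. Hence $|B|\le C\omega$. Integrating the second relation in (6.2) by parts, and using the first, gives $|\zeta(t)|^2\le(1+C\varepsilon)|\zeta(t')|^2$ uniformly in $k$. Sum over $k$. ∎

### 6.3. The n-th perturbation

Fix $n\ge1$. Constants below may depend on $n$, but not on the small parameter $\delta$.

Rotate the coordinates about the first axis so that the angle $s=1/n$ becomes $s=0$. Take $\delta=r(t_*)$ with $t_*\in2\pi\mathbb N$ large, and shift time so that $t_*=0$. Put
$$\eta=\frac{p-1}4,\qquad\sigma=\delta^{1+2\eta},\qquad\varepsilon=\delta^{1+3\eta},\qquad\mu=\delta^{3\eta/4},$$
$$\Lambda=\Big\lfloor\frac\eta2\log_2\frac1\delta\Big\rfloor,\qquad N=3n\Lambda.$$
The assumption $p>1$ is used through the relation
$$\varepsilon/\sigma=\delta^p/\varepsilon=\delta^\eta\to0.$$
For $|t|\le(N+1)/\varepsilon$ we have $r(t)=\delta(1+O(N\delta^\eta))$.

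Write $q=(R\cos\varphi,R\sin\varphi,\sigma y)$ and $z=\sigma w$. Define the clock $\tau(R)$ on $(\delta/2,2\delta)$ by $\tau(r(t))=\varepsilon t$. Since $\tau'(R)=-2\varepsilon/(a(R)R)$,

$$|\tau^{(k)}(R)|\le C\delta^{-k-\eta},\qquad k=1,2,3.\tag{6.3}$$

Let $I=[\frac\pi2-\frac1{10},\frac\pi2+\frac1{10}]$. Choose smooth real $2\pi$-periodic functions $b_1,b_2,b_3,a_1,\dots,a_n$, supported in $I$ modulo $2\pi$, such that with $Y=Q\cos\varphi+P\sin\varphi$,
$$\langle b_3Y^3+b_1Y\rangle=\tfrac{10}3P^3-20P,\qquad\langle b_2Y^2\rangle=\tfrac\pi4(Q^2+P^2),\qquad\langle a_ke^{-iMk\varphi}\rangle=1.$$
This is possible because the monomials of a fixed degree in $\cos\varphi,\sin\varphi$ are linearly independent on $I$, as are $\cos Mk\varphi$ and $\sin Mk\varphi$.

Choose also three smooth functions:

* $\psi\ge0$, compactly supported in $(0,1)$, with $\int\psi=1$;
* $\chi$, compactly supported, equal to $1$ on $[-n-30,n+30]$;
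* $\operatorname{sg}$, with $\operatorname{sg}(y)=\operatorname{sign}y$ for $|y|\ge\frac12$.

Enumerate the pairs in $\{1,\dots,n\}\times\{1,\dots,\Lambda\}$ as $(k_j,l_j)$, $0\le j<n\Lambda$. Define

$$\begin{aligned}\Theta(\tau,\varphi,x,y,w)=\chi(y)\sum_j\Big[&-\psi(\tau-3j)\,2^{-l_j}a_{k_j}(\varphi)\operatorname{sg}(y)\,w\chi(w)\sin k_jx\\&+\psi(\tau-3j-1)\big(b_3(\varphi)y^3+b_1(\varphi)y\big)\\&+\psi(\tau-3j-2)\,b_2(\varphi)y^2\Big],\end{aligned}$$

$$W_n(x,q,z)=\varepsilon\sigma^2\,\Theta(\tau(R),\varphi,x,y,w),$$

and extend $W_n$ by zero. We call the three terms the *recording*, *shear* and *rotation* phases of cycle $j$.

The terms have disjoint supports in $\tau$, so the derivatives of $\Theta$ are bounded independently of $\delta$. By (6.3),

$$|\nabla_uW_n|\le C\varepsilon\sigma,\qquad|\nabla_u^2W_n|\le C\varepsilon,\qquad\|W_n\|_{C^3}\le C\delta^\eta.\tag{6.4}$$

On the support of $W_n$ we have $\delta(1-CN\delta^\eta)\le R\le\delta-c\delta^{1+\eta}$, $|q_3|\le C\sigma$ and $\varphi\in I$. So this support lies in $\{\delta/2<|q|<\delta\}$, avoids the first axis, and lies within an angle $O(\delta^\eta)$ of the half-plane $s=0$.

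### 6.4. Reduced equations

For $P_0\in[-2,2]$, define a small angle $s$ by $\delta\sin s=\sigma P_0$. Let $u$ be the solution of (1.3), with $G=G_0+W_n$, that equals $(q_s,0)$ for $t\le0$. This is consistent because $|q_s(t)|\ge\delta$ for $t\le0$.

Measure $U=(u,u_t)$ in the energy norm of the operator $(1-M^2\partial_x^2)\oplus(-M^2\partial_x^2)$. Let $Z$ be the difference between $U$ and the solution of the unperturbed system given by $(q_0(t),0)$. Initially $\|Z\|\le C\sigma$. While $|q|\le2\delta$, the difference energy identity, the monotonicity of $D$ and (6.4) give
$$\|Z\|'\le C\delta^{2p}\|Z\|+C\varepsilon\sigma.$$
We have $H^1\subset L^\infty$, $N\sigma\ll\delta$ and $\delta^{2p}N/\varepsilon\to0$. A continuity argument therefore yields

$$\|Z(t)\|\le CN\sigma,\qquad0\le t\le(N+1)/\varepsilon.\tag{6.5}$$

In particular, $\delta/2<|q|<2\delta$ and $\|u_t\|\le C\delta$ on this interval.

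Apply the same identity to $Z_h=U(\cdot+h)-U(\cdot)$. By (6.4),
$$\|Z_h\|'\le C\varepsilon\|u(\cdot+h)-u\|_{L^2}\le C\varepsilon\delta h.$$
Near $t=0$ the solution is $(q_s,0)$, so $\|Z_h(0)\|\le C\delta h$. Letting $h\downarrow0$ gives $\|u_t\|_{H^1}\le CN\delta$ on $[0,N/\varepsilon]$. For either damping, $D(u_t)$ is therefore $u_t$ multiplied by a coefficient of size at most $C(N\delta)^p=C\varepsilon N^p\delta^\eta$.

By (6.5), the energy norms of $y$ and $w$ are $O(N)$. By (6.3) and (6.5), we have $\tau(R)=\varepsilon t+O(N\delta^\eta)$, and $\varphi=t+O(N\delta^{2\eta})$ modulo $2\pi$, uniformly in $x$. Any fixed power of $N$ times $\delta^\eta$ is $o(\mu)$. Hence on $[0,N/\varepsilon]$, uniformly in $P_0$,

$$y_{tt}-M^2y_{xx}+y=-\varepsilon\Theta_y(\varepsilon t,t,x,y,w)+O_{L^2}(\varepsilon\mu),\tag{6.6}$$

$$w_{tt}-M^2w_{xx}=-\varepsilon\Theta_w(\varepsilon t,t,x,y,w)+O_{L^2}(\varepsilon\mu).\tag{6.7}$$

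At $t=0$ we have $(Q,P)=(0,P_0)$, $\beta=0$ and $w=w_t=0$.

### 6.5. Every itinerary occurs

Let $(Q_j,P_j)$ be the value of $(Q,P)$ at time $3j/\varepsilon$. Suppose that

$$|Q_i|\le3,\qquad1\le|P_i|\le2\tag{6.8}$$

for all $i\le j$. We claim that $\beta\le CN\mu$ until the end of cycle $j$, and that

$$(Q_{j+1},P_{j+1})=(P_j,\ 20-10P_j^2-Q_j)+O(\mu^{1/2}).\tag{6.9}$$

We argue phase by phase, for as long as $\beta\le\mu^{1/2}$.

*Recording phase of cycle $i$.* Suppose that $(Q,P)$ is within $1/100$ of $(Q_i,P_i)$ and that $t\in I$ modulo $2\pi$. Since $\cos\frac1{10}-3\sin\frac1{10}>0.69$, the function $y(\cdot,t)$ has the sign of $P_i$, and $\frac12<|y|<30$. Thus $\Theta_y=0$ in (6.6). For other $t$, $\Theta_y$ vanishes trivially. Lemma 7 with $g=0$ shows that $(Q,P)$ moves by only $O(\mu^{1/2})$. By continuity, this description holds throughout the phase.

*Shear and rotation phases.* Here $\Theta$ does not depend on $x$ or $w$, so Lemma 7 applies. The averaged flows over the two phases are
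$$(Q,P)\mapsto(Q+10P^2-20,\ P)\qquad\text{and}\qquad(Q,P)\mapsto(P,-Q).$$
The averaged orbits in question stay in the disc of radius $25$, where the cutoff $\chi$ has no effect.

There are at most $N$ phases, and $N\varepsilon\to0$. Lemma 7(2) therefore gives $\beta\le CN\mu\ll\mu^{1/2}$. So the condition $\beta\le\mu^{1/2}$ never fails, and the claim follows.

Now let $(\alpha_j)\in\{\pm1\}^{n\Lambda}$ be arbitrary. We construct nested compact intervals $J_j$ of parameters $P_0$ such that $|Q_j|\le3$ on $J_j$ and $P_j$ maps $J_j$ onto $\alpha_j[1,2]$.

Take $J_0=\alpha_0[1,2]$. Given $J_j$, formula (6.9) shows that $|Q_{j+1}|\le3$ on it. It also shows that $P_{j+1}>2$ where $|P_j|=1$, and $P_{j+1}<-2$ where $|P_j|=2$. Since $P_{j+1}$ is continuous in $P_0$, it maps some compact subinterval $J_{j+1}\subset J_j$ onto $\alpha_{j+1}[1,2]$.

Thus for every sign sequence there is a solution satisfying (6.8) and $\operatorname{sign}P_j=\alpha_j$ for all $j<n\Lambda$.

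### 6.6. Reading the record

For this solution, as long as $|w|<n+30$, equation (6.7) reads
$$w_{tt}-M^2w_{xx}=\varepsilon\sum_j\alpha_j2^{-l_j}\psi(\varepsilon t-3j)\,a_{k_j}(t)\sin k_jx+O_{L^2}(\varepsilon\mu).$$
By Duhamel's formula, the error term contributes $O(N\mu)$ in the energy norm.

Let $w_k$ be the coefficient of $\sin kx$, and put $\zeta_k=e^{-iMkt}(w_k'+iMkw_k)$. Then $\zeta_k'=e^{-iMkt}(w_k''+M^2k^2w_k)$. Since $\langle a_ke^{-iMk\varphi}\rangle=1$, integration by parts gives, for $k\le n$,
$$\zeta_k(t)=\sum_{j:\,k_j=k}\alpha_j2^{-l_j}\int_0^{\varepsilon t}\psi(\tau-3j)\,d\tau+O(N\mu).$$
In particular $|\zeta_k|\le2$ and $\|w\|_\infty\le n+1$, so the condition on $w$ never fails. At the final time,
$$\zeta_k(N/\varepsilon)=\sum_{j:\,k_j=k}\alpha_j2^{-l_j}+O(N\mu).$$

Sums $\sum_{l=1}^\Lambda\pm2^{-l}$ with different choices of signs differ by at least $2^{1-\Lambda}\ge\delta^{\eta/2}$, and $N\mu\ll\delta^{\eta/2}$. So the $2^{n\Lambda}$ sign sequences give states $U(N/\varepsilon)$ at mutual distance at least $c\sigma\delta^{\eta/2}=c\delta^{1+5\eta/2}$.

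For all sufficiently small $\delta$, we have therefore obtained **at least $\delta^{-n\eta/3}$ states at mutual distance greater than $\delta^p$.**

### 6.7. Proof of Theorem B

Return to the original coordinates. Choose disjoint open intervals $I_n\subset(0,2)$ with $1/n\in I_n$. Perform the construction for each $n$, taking $\delta=\delta_n$ so small that, in addition:

* $\delta_n<\delta_{n-1}/4$ for $n\ge2$, and $\|W_n\|_{C^3}\le\epsilon_02^{-n}$;
* the angles about the first axis of all points in the support of $W_n$ lie in $I_n$, and so do all the angles $s$ used at stage $n$.

Put $G=G_0+\sum_nW_n$. By §6.1, conditions (F) and (N) hold and $\dim_H\mathcal A\le3$.

Consider a solution constructed at stage $n$. Before that stage begins, it lies in a plane through the axis whose angle belongs to $I_n$. Such a plane misses the support of every $W_k$ with $k\ne n$. During the stage, the solution lies in $\{\delta_n/2<|q|<2\delta_n\}$, which also misses those supports.

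So up to the end of the stage it solves (1.3) with the full potential $G$. It is bounded in the past by Lemma 6, and its forward continuation is bounded by (2.1). It therefore lies in $\mathcal A$.

Hence for every $n$, the attractor contains at least $\delta_n^{-n\eta/3}$ points at mutual distance greater than $\delta_n^p$. Since $\delta_n\to0$,
$$\dim_B\mathcal A\ge\limsup_{n\to\infty}\frac{n\eta}{3p}=\infty.\qquad∎$$
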